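\documentclass[prd,nofootinbib,preprint,10pt]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title{Semileptonic $B$ to Scalar Meson Decays with a Fourth Generation:\\
the Weak Phase without Hadronic Input}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rate and lepton polarizations of $\bar B\to\bar K_0^*(1430)l^+l^-$ are
known to be sensitive to a fourth generation of quarks, but their
interpretation has required form factors and an assumption about the charm
loop. We show that the new weak phase $\phi=\arg(-C_{10})$ can be obtained
without either. For any $t'$ mass, $-\tan\phi$ equals the ratio of the CP-odd
longitudinal polarization to a CP-even transverse spin correlation, in any
$q^2$ interval, including the charmonium region. We then remove the need to
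measure spins. If the new phases reside in $C_9$ and $C_{10}$, as they do for a
heavy $t'$, two ratios of cubic polynomials in the unpolarized angular moments
of $\bar B\to\bar K\pi l^+l^-$ and its conjugate fix
$(\re C_{10})^2:(\im C_{10})^2:(\im C_9)^2$. The scalar need not be separated
from the waves with which it interferes, and no strong phase is required. We
prove that these moments determine nothing more without hadronic input, and
derive bounds for finite bins and finite $t'$ mass. The relations hold to all
orders in QCD and to lowest order in QED.
\end{abstract}

\maketitle

\section{Introduction}

The Standard Model with a fourth generation (SM4) has the same operators for
$b\to sl^+l^-$ as the model with three (SM3), but the $t'$ quark makes their
coefficients complex. Aslam~\cite{Aslam} studied the consequences for
$\bar B\to\bar K_0^*(1430)l^+l^-$. He found large changes in the branching
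ratio and lepton polarizations for $m_{t'}=400$--$600$~GeV and a mixing phase
of $80^\circ$. That calculation uses light-cone sum rule form factors, which
give an error of about $40\%$ in the rate, and omits the long-distance charm
contribution. The omission matters most for $\tau$ leptons, whose whole range
$12.6<q^2<14.9$~GeV$^2$ lies around the $\psi(2S)$ and $\psi(3770)$.

Higgs data have since excluded the perturbative SM4 with a minimal Higgs
sector~\cite{Eberhardt}, and $B_s\to\mu^+\mu^-$ requires $|C_{10}|$ to be near
its SM3 value~\cite{CMS}. That rate says little about the \emph{phase} of
$C_{10}$. For this phase the SM4 remains the prototype of a wider class of
models, including those with vector-like quarks~\cite{BHI}. Our results apply
to the whole class.

Later work on the scalar channel has added double-lepton
polarizations~\cite{Falahati}, the finite $K\pi$ width~\cite{DKVV} and improved
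form factors~\cite{Ayub,Sikandar,Hemmati}, or has vetoed the
resonances~\cite{Azizi}. All these predictions need hadronic input. So do the
existing methods for the phases of $C_9$ and $C_{10}$. Buchalla, Hiller and
Isidori~\cite{BHI} proposed a CP-odd forward-backward asymmetry proportional to
$\im C_{10}/\re C_{10}$, whose coefficient is a strong phase that must be
calculated. The T-odd asymmetries of Ref.~\cite{BHP} need no strong phase, but
form factors cancel from their optimized versions only at leading order in the
large- or low-recoil expansion~\cite{DHMV,BHD}. Strategies for $B\to Kl^+l^-$
\cite{Fleischer}, and the first direct measurement of the phases by
LHCb~\cite{LHCbCP}, rely on a model of the nonlocal amplitude.

The closest exact results are of two kinds. The symmetries of the $K\pi l^+l^-$
distribution imply relations among its
coefficients~\cite{Egede,MatiasSerra,Hofer}, and their CP-averaged versions are
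known to be violated at second order in the CP asymmetries. Mandal, Sinha and
Das~\cite{MSD} treated the hadronic amplitudes as unknown functions, as we do,
but neglected CP violation. Both approaches give consistency tests. To our
knowledge neither has led to an exact expression for a weak phase.

In this work we derive such expressions by combining the decay with its CP
conjugate. The main results are Eq.~(\ref{main1}) for unpolarized leptons and
Eq.~(\ref{main2}) for the polarizations in the scalar channel. They replace the
sensitivity found in Ref.~\cite{Aslam} by formulas that give the phase in terms
of measurable quantities alone.

Section II gives the effective Hamiltonian and Sec.~III the matrix elements.
The relations are proved in Sec.~IV, first for the decay distribution and then
for the polarizations. Section V evaluates them for the SM4, and Sec.~VI lists
the conclusions.

\section{Effective Hamiltonian}

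Let $\lambda_f=V_{fb}V_{fs}^*$. As in Ref.~\cite{Aslam} we neglect $\lambda_u$,
so that $\lambda_t=-\lambda_c-\lambda_{t'}$. We factor out $\lambda_c$ instead
of $\lambda_t$, which keeps the coefficients of the charm operators $O_{1,2}$
real:
\begin{equation}
H_{\rm eff}=\frac{4G_F}{\sqrt2}\lambda_c\sum_{i=1}^{10}C_iO_i+{\rm h.c.},\qquad
C_i=C_i^{SM}+\epsilon\,\Delta_i,\qquad \epsilon=-\frac{\lambda_{t'}}{\lambda_c}.
\label{heff}
\end{equation}
Here $\Delta_i=C_i(m_{t'})-C_i(m_t)$ is real, and
\begin{equation}
O_7=\frac{e\,m_b}{16\pi^2}(\bar s\sigma_{\mu\nu}P_Rb)F^{\mu\nu},\qquad
O_{9\,(10)}=\frac{e^2}{16\pi^2}(\bar s\gamma_\mu P_Lb)
\big(\bar l\gamma^\mu(\gamma_5)l\big),
\end{equation}
with $P_{L,R}=(1\mp\gamma_5)/2$. In terms of the standard loop
functions~\cite{Buras},
\begin{equation}
\Delta_{10}=-\frac{\Delta Y_0}{s_W^2},\qquad
\Delta_9=\frac{\Delta Y_0}{s_W^2}-4\Delta Z_0,\qquad
\Delta_7=-\tfrac12\left(0.695\,\Delta D_0'+0.085\,\Delta E_0'\right),
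\label{deltas}
\end{equation}
where $\Delta Y_0=Y_0(x_{t'})-Y_0(x_t)$, $x_f=m_f^2/m_W^2$, and so on. In
Ref.~\cite{Aslam} the $t'$ enters only through these three coefficients.

The functions $Y_0$ and $Z_0$ grow as $x/8$, while $D_0'$ and $E_0'$ stay
bounded. In the \emph{heavy-$t'$ limit}, $m_{t'}\to\infty$ at fixed
$\epsilon m_{t'}^2$, only the $Z$ penguin survives~\cite{BHI}. At lowest order
in $\alpha$ it affects our decay only through $C_9$ and $C_{10}$.

We assume $C_{10}\ne0$ and write
\begin{equation}
C_{10}=c_1+ic_2=-|C_{10}|e^{i\phi},\qquad \im C_9=c_3,\qquad
\Sigma=c_1^2+c_2^2+c_3^2 .
\end{equation}
We also define $\chi_{10},\chi_9\in[0,\pi/2]$ by
$\sin\chi_{10}=|c_2|/\sqrt\Sigma$ and $\sin\chi_9=|c_3|/\sqrt\Sigma$.

\section{Parameterization of matrix elements}

Let $X$ be the $\bar K_0^*(1430)$, or a flavor-specific pair such as $K^-\pi^+$
in any mixture of partial waves. At lowest order in $\alpha$ the amplitude for
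$\bar B\to Xl^+l^-$ is proportional to
\begin{equation}
V^\mu\,\bar u\gamma_\mu v+A^\mu\,\bar u\gamma_\mu\gamma_5v,\qquad
V=C_9F+C_7T+\sum_{i=1,\dots,6,8}C_iH_i,\qquad A=C_{10}F,
\label{amp}
\end{equation}
where
\begin{equation}
F^\mu=\langle X|\bar s\gamma^\mu P_Lb|\bar B\rangle,\qquad
T^\mu=-\frac{2m_b}{q^2}\langle X|\bar si\sigma^{\mu\nu}q_\nu P_Rb|\bar B\rangle .
\end{equation}
The $H_i^\mu$ are the suitably normalized matrix elements of the time-ordered
product of $O_i$ with the electromagnetic current. They contain the resonances
and all nonfactorizable effects, and we leave them arbitrary.

We work in the dilepton rest frame, with the $z$ axis along the momentum of
$X$. For a pair, the kaon lies in the $xz$ plane with positive $x$ component.
The axes for the $B$ decay are defined in the same way.

CP maps each $O_i$ to $O_i^\dagger$ with a common phase, and the two lepton
currents in Eq.~(\ref{amp}) transform alike. Since QCD and QED conserve CP, the
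hadronic vectors of the $B$ decay at reversed momenta follow from those of the
$\bar B$ decay by $C_i\to C_i^*$ and reversal of their spatial components, up to
an overall phase. A rotation by $\pi$ about the $y$ axis restores the momenta.
Thus, \emph{apart from a reflection of the $y$ components}, the two decays are
described by
\begin{equation}
V=U+iG,\quad A=C_{10}F\qquad\text{and}\qquad
\bar V=U-iG,\quad \bar A=C_{10}^*F,
\label{UG}
\end{equation}
where
\begin{align}
U&=(\re C_9)F+(\re C_7)T+\textstyle\sum_i(\re C_i)H_i,\notag\\
G&=c_3F+D,\qquad D=(\im C_7)T+\textstyle\sum_i(\im C_i)H_i .
\end{align}
We treat $U$ and $F$ as unknown complex functions of all the hadronic
variables. The vector $D$ is the CP-odd part of the photon-mediated amplitude,
and terms in $\lambda_u$ can be included in $U$ and $D$ if desired. For the
Hamiltonian of Ref.~\cite{Aslam}, $D=(\im C_7)T$. In the heavy-$t'$ limit
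$D=0$.

For the scalar meson all spatial vectors point along $z$. Time reversal makes
the ratio $r=T^z/F^z$ real. In the convention of Ref.~\cite{Aslam} it is
$r=4m_bf_T/[(m_B+m_{K_0^*})f_+]$. By Watson's theorem $r$ is also real for an
S-wave pair wherever its scattering is elastic. For the Hamiltonian of
Ref.~\cite{Aslam} we then have, for any $m_{t'}$,
\begin{equation}
G^z=\kappa\,c_2F^z,\qquad \kappa=\frac{\Delta_9+r\Delta_7}{\Delta_{10}}\in\mathbb R .
\label{kappa}
\end{equation}

\section{Formulas for physical observables}

Let $\bm n$ be the direction of the $l^-$, $\hat m=2m_l/\sqrt{q^2}$ and
$\beta=\sqrt{1-\hat m^2}$. In the Dirac representation, with two-spinors
$\zeta$ and $\eta$, the lepton currents are
\begin{align}
\bar u\gamma^0v&=0,&
\bar u\bm\gamma v&=\sqrt{q^2}\,\zeta^\dagger
[\bm\sigma-(1-\hat m)(\bm\sigma\cdot\bm n)\bm n]\eta,\notag\\
\bar u\gamma^0\gamma_5v&=\sqrt{q^2}\,\hat m\,\zeta^\dagger\eta,&
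\bar u\bm\gamma\gamma_5v&=-i\beta\sqrt{q^2}\,\zeta^\dagger(\bm n\times\bm\sigma)\eta .
\end{align}
The amplitude is therefore proportional to
$\zeta^\dagger(a_0+\bm a\cdot\bm\sigma)\eta$, with
\begin{equation}
a_0=-\hat mA^0,\qquad
\bm a=\bm V-(1-\hat m)(\bm V\cdot\bm n)\bm n-i\beta\,\bm A\times\bm n .
\label{avec}
\end{equation}
The phase-space factor is independent of $\bm n$ and common to the two decays.
We absorb it into the hadronic vectors.

\subsection{Differential decay rates and forward-backward asymmetries}

Fix $q^2$, $m_{K\pi}$ and the kaon helicity angle $\theta_K$. The spin-summed
rate $I=|a_0|^2+|\bm a|^2$ is
\begin{equation}
I(\bm n)=\beta^2\left(\tr M-\bm n^TM\bm n\right)+2\beta\,\bm k\cdot\bm n
+\hat m^2\left(|\bm V|^2+|A^0|^2\right),
\label{dist}
\end{equation}
where
\begin{equation}
M=\re(\bm V\bm V^\dagger+\bm A\bm A^\dagger),\qquad
\bm k=\im(\bm V^*\times\bm A).
\end{equation}
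The components of $\bm k$ measure the forward-backward asymmetries along the
three axes. Because $\bm k$ is an axial vector, the reflection of Sec.~III is
undone if in the $B$ decay we take $\bm n$ to be the $l^+$ direction with its
$y$ component reversed. Equation~(\ref{dist}) then holds for that decay, with
$\bar M$ and $\bar{\bm k}$ built from $\bar{\bm V}$ and $\bar{\bm A}$.

Both $M$ and $\bm k$ are observable for any lepton mass. The angular moments
give
\begin{equation}
\bm k=\frac{3}{8\pi\beta}\int d\Omega\,\bm n\,I,\qquad
M'\equiv M+\mu\mathbf 1=\frac{3}{8\pi\beta^2}\int d\Omega\,
(2\cdot\mathbf 1-5\bm n\bm n^T)\,I,
\end{equation}
with $\mu=\hat m^2(|\bm V|^2+|A^0|^2)/(2\beta^2)\ge0$. To find $\mu$, define
$[\bm k]_{ij}=\epsilon_{ijl}k_l$, $\bm L=\bm V-\bm A$ and $\bm R=\bm V+\bm A$.
Then $[\bm k]=-\im(\bm V\bm A^\dagger+\bm A\bm V^\dagger)$, and
\begin{equation}
M+i[\bm k]=\tfrac12\left(\bm L\bm L^\dagger+\bm R^*\bm R^T\right).
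\label{rank}
\end{equation}
This matrix is positive semidefinite with rank at most two, which is the
symmetry relation of Refs.~\cite{Egede,Hofer}. Hence $\mu$ is the smallest
eigenvalue of $M'+i[\bm k]$ and can be subtracted.

We now form the CP-even and CP-odd combinations $M_\pm=(M\pm\bar M)/2$ and
$\bm k_\pm=(\bm k\pm\bar{\bm k})/2$. Wherever $\det M_+\ne0$ we define
\begin{equation}
X_{10}=\frac{\bm k_-^TM_+\bm k_-}{\det M_+},\qquad
X_9=-\frac{\tr(M_+\adj M_-)}{\det M_+},\qquad
X_+=\frac{\bm k_+^TM_+\bm k_+}{\det M_+},
\label{Xdef}
\end{equation}
where $\adj$ is the adjugate matrix. Our first result is that, for $D=0$ and
\emph{arbitrary} $\bm U$ and $\bm F$,
\begin{equation}
\boxed{\;X_{10}=\frac{(\im C_{10})^2}{|C_{10}|^2+(\im C_9)^2},\qquad
X_9=\frac{(\im C_9)^2}{|C_{10}|^2+(\im C_9)^2},\qquad
\sin^2\phi=\frac{X_{10}}{1-X_9}.\;}
\label{main1}
\end{equation}
In particular $X_{10}$ and $X_9$ do not depend on $q^2$, $m_{K\pi}$ or
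$\theta_K$. This lets the data test the assumptions.

\subsubsection{Proof of the identities}

Equation~(\ref{UG}) and $\re(\bm F^*\times\bm F)=0$ give, for any $D$,
\begin{gather}
M_+=\re\left(\bm U\bm U^\dagger+\bm G\bm G^\dagger+|C_{10}|^2\bm F\bm F^\dagger\right),
\qquad M_-=\re\left[i(\bm G\bm U^\dagger-\bm U\bm G^\dagger)\right],\notag\\
\bm k_-=c_2\re(\bm U^*\times\bm F)-c_1\re(\bm D^*\times\bm F).
\label{pm}
\end{gather}
Set $D=0$. Write $\bm U=\bm u_1+i\bm u_2$ and $\bm F=\bm f_1+i\bm f_2$ with
real vectors, and introduce the triple products
\begin{equation}
\omega_j=(\bm u_1\times\bm u_2)\cdot\bm f_j,\qquad
\omega_j'=(\bm f_1\times\bm f_2)\cdot\bm u_j .
\end{equation}
Since $M_+=\sum_j(\bm u_j\bm u_j^T+\Sigma\,\bm f_j\bm f_j^T)$, the
Cauchy--Binet formula gives
\begin{equation}
\det M_+=\Sigma\,Q,\qquad
Q=\omega_1^2+\omega_2^2+\Sigma\,(\omega_1'^2+\omega_2'^2).
\label{detM}
\end{equation}

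Next, $\bm k_-=c_2\bm w$ with $\bm w=\bm u_1\times\bm f_1+\bm u_2\times\bm f_2$.
The projections of this vector are
\begin{equation}
\bm w\cdot\bm u_1=\omega_2,\quad \bm w\cdot\bm u_2=-\omega_1,\quad
\bm w\cdot\bm f_1=-\omega_2',\quad \bm w\cdot\bm f_2=\omega_1' .
\end{equation}
Therefore $\bm k_-^TM_+\bm k_-=c_2^2\,Q$. The hadronic quantity $Q$ cancels
against Eq.~(\ref{detM}), and $X_{10}=c_2^2/\Sigma$.

For $X_9$, complete the square. For real $t$,
\begin{equation}
M_++tM_-=\re\left[\bm U_t\bm U_t^\dagger+(\Sigma-t^2c_3^2)\bm F\bm F^\dagger\right],
\qquad \bm U_t=\bm U+itc_3\bm F .
\end{equation}
The replacement $\bm U\to\bm U_t$ leaves the $\omega_j'$ fixed and sends
$\omega_1\to\omega_1-tc_3\omega_2'$ and $\omega_2\to\omega_2+tc_3\omega_1'$. We
apply Eq.~(\ref{detM}) with $\Sigma\to\Sigma-t^2c_3^2$. The $t^2$ terms in $Q$
cancel, leaving
\begin{equation}
\det(M_++tM_-)=(\Sigma-t^2c_3^2)
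\left[Q+2tc_3(\omega_2\omega_1'-\omega_1\omega_2')\right].
\end{equation}
The coefficient of $t^2$ is $\tr(M_+\adj M_-)$ on the left and $-c_3^2Q$ on the
right. Thus $X_9=c_3^2/\Sigma$. Since $\sin^2\phi=c_2^2/(\Sigma-c_3^2)$,
Eq.~(\ref{main1}) is proved.

It remains to see when $\det M_+\neq0$. For an isolated scalar all vectors are
parallel, so $Q=0$ and $\bm k=0$. This is the vanishing forward-backward
asymmetry of Ref.~\cite{Aslam}. The physical $K_0^*(1430)$, however, overlaps
with P- and D-wave resonances~\cite{LHCb1430}, which supply transverse
amplitudes. At large recoil one transverse helicity dominates. Keep only that
one, with components $U_\perp$ and $F_\perp$ along $(1,-i,0)/\sqrt2$. Using
$4Q=|\det(\bm U,\bm U^*,\bm F)|^2+\Sigma|\det(\bm F,\bm F^*,\bm U)|^2$, we find
\begin{equation}
Q=\tfrac14\,|U_zF_\perp-U_\perp F_z|^2\left(|U_\perp|^2+\Sigma|F_\perp|^2\right).
\label{Qhel}
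\end{equation}
The ratio $U_\perp/F_\perp$ contains the photon pole. The ratio $U_z/F_z$, to
which the scalar contributes, does not. So $Q$ is unsuppressed at low $q^2$,
even if all strong phases vanish.

\subsubsection{Completeness}

If $\bm U$ and $\bm F$ are unrestricted, the moments $M_\pm$ and $\bm k_\pm$
contain no information on the Wilson coefficients beyond Eq.~(\ref{main1}).

The coefficients $\re C_9$ and $\re C_7$ are absorbed in $\bm U$. A common real
factor of either sign in $(c_1,c_2,c_3)$ is absorbed in $\bm F$. To treat the
relative signs, write $\bm L=\bm U+z_L\bm F$ and $\bm R=\bm U+z_R\bm F$, where
$z_{L,R}=ic_3\mp C_{10}$. The conjugate decay has $z_{L,R}^*$. By
Eq.~(\ref{rank}) the moments are unchanged by $\bm L\leftrightarrow\bm R^*$,
and also by separate rephasings of $\bm L$ and $\bm R$ in each decay.

The first operation conjugates $\bm U$ and $\bm F$ and reverses the signs of
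$c_1$ and $c_3$. If $c_1=0$, this and the overall sign generate all sign
choices. Otherwise put $x=c_2c_3/c_1$, so that $|z_L-x|=|z_R-x|\equiv\rho$. Let
$\bm F'=(\bm U+x\bm F)/\rho$ and $\bm U'=\rho\bm F-x\bm F'$. For each of
$z=z_L,z_R,z_L^*,z_R^*$,
\begin{equation}
\bm U+z\bm F=\frac{z-x}{\rho}\,(\bm U'+z^*\bm F').
\end{equation}
The prefactor is a phase, so the signs of $c_2$ and $c_3$ can be reversed
together as well. These operations generate all eight sign choices. Only
$c_1^2:c_2^2:c_3^2$ can be determined, and Eq.~(\ref{main1}) determines it.

\subsubsection{Finite bins}

Equation~(\ref{main1}) is nonlinear and holds point by point. Suppose instead
that $M_\pm$ and $\bm k_\pm$ are first integrated over any region of
$(q^2,m_{K\pi},\theta_K)$ with a common non-negative weight. For $D=0$ the
ratios (\ref{Xdef}) formed from the integrals obey
\begin{equation}
X_{10}\le\sin^2\chi_{10},\qquad X_9\le\sin^2\chi_9,\qquad
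X_+\le\cos^2(\chi_{10}-\chi_9).
\label{bins}
\end{equation}

To prove this, let $\Phi$ be the $3\times2$ matrix $(\bm U,\bm F)$ and
$E={\rm diag}(1,\Sigma)$. Then $M_+=\re\Phi E\Phi^\dagger$,
$M_-=\re\Phi K_0\Phi^\dagger$ and $[\bm k_\pm]=\im\Phi K_\pm\Phi^\dagger$, where
\begin{equation}
K_-=\begin{pmatrix}0&ic_2\\-ic_2&0\end{pmatrix},\quad
K_0=\begin{pmatrix}0&-ic_3\\ic_3&0\end{pmatrix},\quad
K_+=-\begin{pmatrix}0&c_1\\c_1&2c_2c_3\end{pmatrix}.
\end{equation}
For each $K$ let $\tau$ be the smallest number for which both $\tau E\pm K$ are
positive semidefinite. It is $\sin\chi_{10}$ for $K_-$ and $\sin\chi_9$ for
$K_0$. For $K_+$ it is the larger root of
$\Sigma\tau^2-2|c_2c_3|\tau-c_1^2=0$, namely
\begin{equation}
\tau=\frac{|c_2c_3|+\sqrt{(c_1^2+c_2^2)(c_1^2+c_3^2)}}{\Sigma}
=\cos(\chi_{10}-\chi_9).
\label{tauplus}
\end{equation}
None of these numbers depends on the kinematics. The matrix
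\begin{equation}
\tau M_++i[\bm k_\pm]=\tfrac12\Phi(\tau E+K_\pm)\Phi^\dagger
+\tfrac12\left[\Phi(\tau E-K_\pm)\Phi^\dagger\right]^*
\end{equation}
is positive semidefinite, and so is its integral. Its determinant is
$\tau^3\det M_+-\tau\,\bm k_\pm^TM_+\bm k_\pm$. This gives the first and third
bounds; if $\tau=0$, then $\bm k_\pm=0$ directly. These two bounds also hold
with $M'$ in place of $M$, because $\mu\ge0$.

In the same way $\tau M_+\pm M_-\ge0$ for $\tau=\sin\chi_9$. The eigenvalues
$e_i$ of $M_+^{-1}M_-$ therefore lie in $[-\tau,\tau]$. The function
$X_9=-(e_1e_2+e_1e_3+e_2e_3)$ is affine in each $e_i$, so its maximum is at a
corner of this cube. There it equals $\tau^2$ or $-3\tau^2$, which proves the
second bound.

It follows that $\sin^2\phi\ge X_{10}/(1-X_9)$ in every bin, so binning cannot
fake a phase. The third bound uses CP-averaged moments only and limits the phase
from above. For real $C_9$, for example,
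\begin{equation}
X_{10}\le\sin^2\phi\le1-X_+ .
\end{equation}
At a single point both sides are equalities. Indeed $M_-=0$ in this case, and
the vanishing determinant of Eq.~(\ref{rank}) for the two decays gives
$X_{10}+X_+=1$.

\subsubsection{Finite $t'$ mass}

Return to a single kinematic point and allow any $\bm D$. Let $M_0$, assumed
invertible, be the value of $M_+$ at $\bm D=0$. If
$\delta^2\equiv\bm D^\dagger M_0^{-1}\bm D<1$, then
\begin{equation}
(1-\delta)^2\sqrt{X_{10}}-\sqrt2\,\delta\;\le\;\sin\chi_{10}\;\le\;
(1+\delta)^2\sqrt{X_{10}}+\sqrt2\,\delta .
\label{stab}
\end{equation}

To see this, note that $X_{10}$ is invariant under a common invertible real
linear map of $\bm U$, $\bm F$ and $\bm D$. We may thus take $M_0=\mathbf 1$,
so that $|\bm D|=\delta$ and $\Sigma|\bm f_j|^2\le1$. In Eq.~(\ref{pm}) the
first term of $\bm k_-$ has length $\sin\chi_{10}$, by Eq.~(\ref{main1}). The
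second has length at most $|\re\bm D|+|\im\bm D|\le\sqrt2\,\delta$.

For a real unit vector $\bm e$, $(\bm e^TM_+\bm e)^{1/2}$ is the norm of
$(\bm e\cdot\bm U,\bm e\cdot\bm G,|C_{10}|\bm e\cdot\bm F)$. By the triangle
inequality it differs from $1$ by at most $\delta$. The eigenvalues $m_i$ of
$M_+$ thus lie between $(1-\delta)^2$ and $(1+\delta)^2$. In its eigenbasis
$X_{10}=k_{-,1}^2/(m_2m_3)+\text{cyclic}$, and Eq.~(\ref{stab}) follows.

\subsection{Lepton polarization asymmetries of
$\bar B\to\bar K_0^*(1430)l^+l^-$}

For the isolated scalar the same phase can be read from the lepton spins, with
no restriction on $m_{t'}$. In this subsection $V,A,U,G,F$ denote $z$
components. The reflection of Sec.~III now acts trivially, so we use the $l^-$
direction $\bm n$, at polar angle $\theta$, in \emph{both} decays. Both spins
are referred to the axes
\begin{equation}
\bm e_L=\bm n,\qquad \bm e_N=\hat{\bm z}\times\bm n/\sin\theta,\qquad
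\bm e_T=\bm e_N\times\bm e_L .
\end{equation}
In the right-handed basis $(T,N,L)$, Eq.~(\ref{avec}) becomes
\begin{equation}
\bm a=(-V\sin\theta,\;-i\beta A\sin\theta,\;\hat mV\cos\theta).
\end{equation}

For rest-frame spin directions $\bm\xi^\mp$ of the $l^\mp$ we have
$\zeta\zeta^\dagger=(1+\bm\sigma\cdot\bm\xi^-)/2$ and
$\eta\eta^\dagger=(1-\bm\sigma\cdot\bm\xi^+)/2$. Taking the trace, the rate is
proportional to $I+\bm b^-\cdot\bm\xi^-+\bm b^+\cdot\bm\xi^++\xi_i^-S_{ij}\xi_j^+$,
with
\begin{align}
\bm b^\mp&=i\,\bm a\times\bm a^*\pm2\re(a_0^*\bm a),\notag\\
S_{ij}&=(|\bm a|^2-|a_0|^2)\delta_{ij}-2\re(a_ia_j^*)+2\epsilon_{ijl}\im(a_0a_l^*).
\end{align}
Let $\Gamma$, $\Gamma_L$ and $\Gamma_{ij}$ be the integrals of $I$, $b_L^-$ and
$S_{ij}$ over $\cos\theta$. Thus $\Gamma$ is the $q^2$ spectrum,
$P_L=\Gamma_L/\Gamma$ is the longitudinal polarization of Ref.~\cite{Aslam},
and $\Gamma_{ij}/\Gamma$ are the double polarizations~\cite{Bensalem,Falahati}
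in our axes.

With $W=VA^*$ we have $a_Ta_N^*=-i\beta W\sin^2\theta$. Terms in $a_0a_L^*$ are
odd in $\cos\theta$ and drop out. Also $I+S_{TT}+S_{LL}-S_{NN}=4|a_N|^2$.
Therefore
\begin{gather}
\Gamma=\tfrac23(2+\hat m^2)|V|^2+\tfrac43\beta^2|A|^2+2\hat m^2|A^0|^2,\notag\\
\Gamma_L=\tfrac83\beta\re W,\qquad \Gamma_{TN}=-\tfrac83\beta\im W,\label{gammas}\\
\Gamma_A\equiv(\Gamma+\Gamma_{TT}+\Gamma_{LL}-\Gamma_{NN})/\beta
=\tfrac{16}3\beta|A|^2.\notag
\end{gather}

From here on a superscript $\pm$ denotes half the sum or difference of the
$\bar B$ and $B$ quantities. With $h=UF^*$ and $g=GF^*$, Eq.~(\ref{UG}) gives
\begin{equation}
W^+=c_1h+c_2g,\qquad W^-=-ic_2h+ic_1g .
\label{Wpm}
\end{equation}
By Eq.~(\ref{kappa}), $g=\kappa c_2|F|^2$ is real. Hence $\re W^-=c_2\im h$ and
$\im W^+=c_1\im h$, so that $c_1\Gamma_L^-+c_2\Gamma_{TN}^+=0$. This relation is
linear with constant coefficients and can be integrated. We obtain our second
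result,
\begin{equation}
\boxed{\;\tan\phi=-\frac{\int dq^2\,w(q^2)\,(\Gamma_L-\bar\Gamma_L)}
{\int dq^2\,w(q^2)\,(\Gamma_{TN}+\bar\Gamma_{TN})}\;}
\label{main2}
\end{equation}
for any real weight $w$ for which the denominator is nonzero. It holds for any
lepton mass, $t'$ mass, form factors and charm amplitude, and it gives the sign
of $\tan\phi$.

The numerator is the analogue of the asymmetry of Ref.~\cite{BHI}. The
denominator measures the absorptive part that had to be calculated there.
Separating weak from strong phases by a transverse spin observable is an idea
from hyperon decays~\cite{DHP}. Since the resonances generate $\im h$, they now
provide the signal.

If further CP-odd terms or inelastic rescattering make $g$ complex,
Eq.~(\ref{Wpm}) gives the exact correction. The left side of Eq.~(\ref{main2})
becomes $\tan(\phi-\phi_0)$, where
$\tan\phi_0=\int dq^2\,w\beta\im g\big/\!\int dq^2\,w\beta\im h$.

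Two more relations hold at each $q^2$. From
$|V|^2-|\bar V|^2=4\kappa c_2\im h$ we get
\begin{equation}
\Gamma^-=\kappa\,\frac{2+\hat m^2}{2\beta}\,\Gamma_L^- .
\label{kapparel}
\end{equation}
From $\im W^-=-c_2(\re h-\kappa c_1|F|^2)$ and
$\re W^+-\kappa|A|^2=c_1(\re h-\kappa c_1|F|^2)$ we get
\begin{equation}
\Gamma_{TN}^-=\tan\phi\,\left(\Gamma_L^+-\tfrac12\kappa\,\Gamma_A\right).
\label{nophase}
\end{equation}
Equation~(\ref{kapparel}) measures $\kappa$ from the rate and the longitudinal
polarization alone. Given $\kappa$, Eq.~(\ref{nophase}) determines $\tan\phi$
even where there is no strong phase.

Finally, the phase limits the CP-averaged polarization. Set $c_3=\kappa c_2$ in
$\Sigma$, $K_+$ and $\chi_{9,10}$, and let $\Phi=(U,F)$.
Equations~(\ref{gammas}) and (\ref{Wpm}) give
$\Gamma_L^+=-\frac43\beta\,\Phi K_+\Phi^\dagger$ and
$\Gamma^+\ge\frac43\beta^2\,\Phi E\Phi^\dagger$. By Eq.~(\ref{tauplus}),
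\begin{equation}
\beta\,|\Gamma_L^+|/\Gamma^+\le\cos(\chi_{10}-\chi_9).
\label{PLbound}
\end{equation}
For massless leptons the bound is attained when $\Phi^\dagger$ is a null vector
of $\tau E+K_+$ or $\tau E-K_+$. For $\kappa=0$ its right side is $|\cos\phi|$.
A loss of muon polarization, seen at sample parameter values in
Ref.~\cite{Aslam}, is thus forced by the phase whatever the hadronic amplitudes
are.

\section{Numerical analysis}

The numbers below are direct evaluations of the formulas above. No data are
fitted. We take $m_t=163$~GeV, $m_W=80.4$~GeV, $s_W^2=0.231$ and
$C_7^{SM}=-0.30$, for which $C_{10}^{SM}=-4.1$. The form factors of
Ref.~\cite{Aslam} give $r\simeq1.8$ at low $q^2$. The resulting coefficients
are collected in Table~\ref{tab}.

\begin{table}[h]
\caption{Loop functions and the coefficients of Eqs.~(\ref{deltas}) and
(\ref{kappa}). The first row is the top quark.}
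\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
mass (GeV)&$Y_0$&$Z_0$&$D_0'$&$E_0'$&$\Delta_{10}$&$\Delta_9/\Delta_{10}$&
$\Delta_7/\Delta_{10}$&$\kappa$\\ \hline
163&0.944&0.649&0.375&0.190&&&&\\
400&4.010&3.545&0.549&0.234&$-13.3$&$-0.127$&0.0047&$-0.12$\\
600&8.143&7.622&0.597&0.242&$-31.2$&$-0.105$&0.0025&$-0.10$\\
$\infty$&$x/8$&$x/8$&2/3&1/4&$-x/(8s_W^2)$&$-0.076$&0&$-0.076$
\end{tabular}
\end{ruledtabular}
\end{table}

A $40\%$ error in $r$ changes $\kappa$ by less than $0.004$.
Equation~(\ref{kapparel}) is therefore an almost parameter-free prediction. For
muons with $q^2\gg m_\mu^2$, the CP-odd rate is between $-0.12$ and $-0.08$
times the CP-odd longitudinally polarized rate at the tabulated masses, for any
modulus and phase of $\lambda_{t'}$. A new contribution with
$\delta C_9=-\delta C_{10}$ would give $-1$ instead.

The phase can be converted into the fourth-generation coupling once
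$R_s=|C_{10}/C_{10}^{SM}|^2$ is taken from $B_s\to\mu^+\mu^-$:
\begin{equation}
\lambda_{t'}=\lambda_c\,\frac{C_{10}^{SM}}{\Delta_{10}}
\left(1-\sqrt{R_s}\,e^{i\phi}\right).
\end{equation}
Equation~(\ref{main2}) leaves only the ambiguity $\phi\to\phi+\pi$. The tenfold
enhancement of the rate in Ref.~\cite{Aslam} occurs at $m_{t'}=600$~GeV and
$|\lambda_{t'}|=0.014$. With $\lambda_c=0.040$ this means
$|\epsilon\Delta_{10}|=10.9$, so $R_s>2.7$ for every phase, which is
excluded~\cite{CMS}. What that measurement leaves open is the circle
$R_s\simeq1$, and $\phi$ is the coordinate along it.

As an illustration and check of Eq.~(\ref{main1}), take $\Sigma=16$,
$\bm F=(\frac12,-\frac i2,1)$ and $\bm U=(-\frac12,\frac i2,4)$. The ratios
$U_z/F_z=4$ and $U_\perp/F_\perp=-1$ are typical of $q^2\approx3$~GeV$^2$. Then
\begin{equation}
M_+=\frac14\begin{pmatrix}17&0&24\\0&17&0\\24&0&128\end{pmatrix},\quad
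M_-=\frac{5c_3}2\begin{pmatrix}0&0&0\\0&0&1\\0&1&0\end{pmatrix},\quad
\bm k_-=\frac{5c_2}2\begin{pmatrix}0\\1\\0\end{pmatrix}.
\end{equation}
One finds $\det M_+=425$, $X_{10}=c_2^2/16$ and $X_9=c_3^2/16$, as required.
For light leptons the CP-odd mean of $n_y$ has magnitude
$|\bm k_-|/\tr M_+\simeq0.25\sin\chi_{10}$, so the effect is not small.

At finite $m_{t'}$ the error of Eq.~(\ref{main1}) in $\chi_{10}$ is bounded by
Eq.~(\ref{stab}). Its actual size can be estimated by dropping the nonlocal
terms. Then $D=(\im C_7/\re C_7)(U-F\re C_9)$, and by Eq.~(\ref{pm})
$\bm k_-$ is multiplied by $1-(\Delta_7/\Delta_{10})(c_1/\re C_7)$. Near the
SM3 point this is a relative shift of $\phi$ by about $6\%$ at $400$~GeV and
$3\%$ at $600$~GeV. Equation~(\ref{main2}) has no such shift.

The two methods make very different experimental demands.
Equation~(\ref{main2}) needs both lepton spins, so in practice it needs the rare
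$\tau$ mode, which is beyond present experiments. It applies unchanged to
$B\to K\tau^+\tau^-$. Equations~(\ref{main1}) and (\ref{bins}) need only muon
angular moments of the kind LHCb has measured near $1430$~MeV~\cite{LHCb1430},
separated by flavor. They hold equally in the $K^*(892)$ region, with its S
wave included. We do not claim a smaller statistical error than that of the
amplitude fit of Ref.~\cite{LHCbCP}. The gain is that no hadronic model is
needed.

\section{Conclusions}

We have expressed the fourth-generation phase in
$\bar B\to\bar K_0^*(1430)l^+l^-$, and in the $\bar K\pi l^+l^-$ final state
through which it is observed, in terms of observables. We assumed the SM3
operator basis, neglected $\lambda_u$ and worked to lowest order in QED. The
results are as follows.

\begin{itemize}
\item For the Hamiltonian of Ref.~\cite{Aslam}, with an arbitrary charm
amplitude added, the lepton polarizations give $\tan\phi$ exactly through
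Eq.~(\ref{main2}). They also obey the relations (\ref{kapparel}) and
(\ref{nophase}) and the bound (\ref{PLbound}).

\item If the new phases reside in $C_9$ and $C_{10}$, the unpolarized
distribution gives $(\re C_{10})^2:(\im C_{10})^2:(\im C_9)^2$ exactly through
Eq.~(\ref{main1}). No form factor, line shape, partial-wave separation or
charm-loop estimate enters. The moments $M_\pm$ and $\bm k_\pm$ determine
nothing further without such input.

\item In finite bins the identities become the inequalities (\ref{bins}), one
of which constrains the phases from CP-averaged data alone. The effect of a
finite $t'$ mass, or of any other CP-odd photon amplitude, is bounded by
Eq.~(\ref{stab}).
\end{itemize}

\end{document}
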